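\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Ni}{\mathop{\rm Ni}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

\numberwithin{equation}{subsection}

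\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{\Large\bf
Root lengths in $\BZ_{3}$-orbifolds of \\[1.5mm]
Niemeier lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By computing the lowest weight of a twisted module with respect to a second
Cartan subalgebra, we give a short proof of the theorem of Sagaki and Shimakura
that five $\BZ_{3}$-orbifolds of Niemeier lattice vertex operator algebras
have weight one Lie algebras of types $A_{2,3}^{6}$, $E_{6,3}G_{2,1}^{3}$, and
$A_{5,3}D_{4,3}A_{1,1}^{3}$. The proof uses neither Schellekens' list nor
the types of the fixed point Lie algebras.
\end{abstract}

\section{Introduction.}

Holomorphic vertex operator algebras (VOAs) of central charge $24$ are studied
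through the Lie algebras formed by their weight one spaces.
Schellekens \cite{Sch} found $71$ candidates for these Lie algebras, and all of
them are now known to occur. Most were first realized by orbifold constructions.
Once such a construction has produced a VOA, one is left with
the following problem:
\begin{quote}
Determine the weight one Lie algebra without knowing the brackets
between vectors of the twisted modules.
\end{quote}

In \cite{M}, Miyamoto constructed holomorphic VOAs $\ti{V}_{L}^{\sigma}$ from
even unimodular lattices $L$ and suitable isometries $\sigma$ of order $3$, and
solved this problem for an isometry $\sigma_{6}$ of $\Ni(E_{6}^{4})$. Here
$\Ni(Q)$ is the Niemeier lattice with root lattice $Q$. In \cite{SS}, Sagaki and
Shimakura solved it for five more isometries. The answers are as follows, where
$X_{n,k}$ stands for a simple ideal of type $X_{n}$ and level $k$:
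\begin{equation*}
\begin{array}{c|c|c}
\text{No.\ in \cite{Sch}} & (L,\,\sigma) & (\ti{V}_{L}^{\sigma})_{1} \\ \hline\hline
6 & (\Ni(A_{2}^{12}),\,\sigma_{1}),\ (\Ni(D_{4}^{6}),\,\sigma_{2})
  & A_{2,3}^{6} \\[1mm]
17 & (\Ni(D_{4}^{6}),\,\sigma_{4}),\ (\Ni(A_{5}^{4}D_{4}),\,\sigma_{5})
  & A_{5,3}D_{4,3}A_{1,1}^{3} \\[1mm]
32 & (\Ni(D_{4}^{6}),\,\sigma_{3}),\ (\Ni(E_{6}^{4}),\,\sigma_{6})
  & E_{6,3}G_{2,1}^{3}
\end{array}
\end{equation*}
The proof in \cite{SS} takes the isometries one at a time. It computes the fixed
point Lie algebra, finds ideals by means of explicit twisted vertex operators,
and removes the wrong candidates for the complementary ideal by separate arguments
on gradings, automorphisms, and levels.

A later method combines a dimension formula for orbifolds
(see \cite{Mo,MS1}), Kac's classification of fixed point subalgebras, and
Schellekens' list, which was proved in \cite{EMS}. H\"ohn and M\"oller \cite{HM}
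apply it systematically to orbifolds of Niemeier lattice VOAs. Its last step is
a short exclusion, but only because the list, a much harder theorem than the one
at hand, is taken as known.

In this paper, we derive the whole table (Theorems~\ref{thm:main} and
\ref{thm:E6}) from a single fact: in each case, $(\ti{V}_{L}^{\sigma})_{1}$
has rank $12$, and \emph{all of its roots have norm $2$ or $2/3$}
(Proposition~\ref{prop:roots}). The reason is that the conformal vector of $V_{L}$
can be written in terms of any Cartan subalgebra of $(V_{L})_{1}$. We choose one on
which $\sigma$ has a $12$-dimensional fixed space. A root $\beta$ occurring in
a twisted module then satisfies
\begin{equation*}
1=\frac{24-12}{18}+\frac{\pair{\beta}{\beta}}{2},
\end{equation*}
so it has norm $2/3$. After this, the Killing form identity of Dong and Mason
\cite{DM}, which is also used in \cite{SS}, leaves only a count of ranks and
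dimensions. We do not need the types of the fixed point Lie algebras, the twisted
vertex operators of the $e^{\alpha}$, the orbifold dimension formula, or
Schellekens' list.

The ingredients have precedents. Passing to a Cartan subalgebra on which
an automorphism preserves a base is standard; see \cite[Chapter~8]{Kac} and,
for lattice VOAs, \cite[\S2]{HM}. The description of one level one module by
different twisted Heisenberg algebras goes back to \cite{KP} and \cite{Le}.
Roots in twisted modules are used in \cite{CLM,MS2} in connection with the Leech
lattice VOA, and a criterion for an orbifold to have the same rank as the fixed
point algebra is given in \cite{HM}. Our last count is modeled on Venkov's
treatment of Niemeier root systems \cite[Chapter~18]{CS}. What we add is the use of
these ideas to restrict the root lengths in advance, which replaces
the exclusion arguments.

\begin{rem*}
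The isometries to which Miyamoto's construction applies are classified in
\cite{ISS}, and the two VOAs in each row of the table are isomorphic by \cite{LS}.
Neither result is used below.
\end{rem*}

\section{Review.}

\subsection{Lattice VOAs and their twisted modules.}
\label{subsec:lattice}

Let $L$ be a Niemeier lattice whose set $\Delta$ of roots is nonempty. By the norm
of a vector $\alpha$ we mean $\pair{\alpha}{\alpha}$. The weight one space of the
lattice VOA $V_{L}$ (see \cite[\S6.4 and \S6.5]{LL}) is
\begin{equation*}
\Fl:=(V_{L})_{1}=\Fh \oplus \bigoplus_{\alpha \in \Delta}\BC e^{\alpha},
\qquad \Fh:=L \otimes_{\BZ} \BC.
\end{equation*}
With the bracket $[a,\,b]=a_{0}b$, it is a semisimple Lie algebra with Cartan
subalgebra $\Fh$ and root system $\Delta$. The form on $\Fh$ extends to the
invariant form on $\Fl$ given by $a_{1}b=\pair{a}{b}\mathbf{1}$. For any dual bases
$\{a^{i}\}$, $\{b^{i}\}$ of $\Fh$, the conformal vector is
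\begin{equation} \label{eq:omega}
\omega=\frac{1}{2}\sum_{i=1}^{24}a^{i}_{-1}b^{i}.
\end{equation}
The components of $\Delta$ have a common Coxeter number $h$, and so
\begin{equation} \label{eq:cox}
\sum_{\alpha \in \Delta}\pair{\alpha}{x}^{2}=2h\pair{x}{x}
\qquad \text{for $x \in \Fh$}.
\end{equation}

Let $\sigma$ be an isometry of $L$ of order $3$. As in \cite{SS}, we build $V_{L}$
from a $\sigma$-invariant cocycle, and lift $\sigma$ to the automorphism of $V_{L}$
of order $3$ with $\sigma e^{\alpha}=e^{\sigma\alpha}$. A superscript $\sigma$
indicates fixed points. Thus $\Fl^{\sigma}$ is the direct sum of $\Fh^{\sigma}$ and
the lines spanned by $\sum_{\alpha \in O}e^{\alpha}$, where $O$ runs over
the $\sigma$-orbits in $\Delta$.

For $j=1,\,2$, the unique irreducible $\sigma^{j}$-twisted $V_{L}$-module has
the form
\begin{equation*}
V_{L}(\sigma^{j})=M(1)[\sigma^{j}] \otimes \BC[P] \otimes T_{j},
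\end{equation*}
where $M(1)[\sigma^{j}]$ is a Fock space graded by $\frac{1}{3}\BZ_{\ge 0}$,
$P$ is the orthogonal projection of $L$ to $\Fh^{\sigma}$, and $T_{j}$ is
finite-dimensional (\cite{Le,DL,BK}; see \cite[\S2.2]{MS2} for a summary).
On $u \otimes e^{\lambda} \otimes t$, the operator $x_{0}$ with
$x \in \Fh^{\sigma}$ acts by $\pair{\lambda}{x}$, and $L(0)=\omega_{1}$ acts by
\begin{equation} \label{eq:rho}
\rho+\deg u+\frac{\pair{\lambda}{\lambda}}{2},
\qquad \text{where} \quad \rho:=\frac{24-\dim \Fh^{\sigma}}{18}.
\end{equation}
In particular, the lowest weight is $\rho$, and $\Fh^{\sigma}$ annihilates
$V_{L}(\sigma^{j})_{\rho}$.

We also need one component of the twisted Jacobi identity. If $a,\,b \in V_{L}$
are eigenvectors of $\sigma$ whose modes on $V_{L}(\sigma^{j})$ are indexed by
$m+\BZ$ and $n+\BZ$, respectively, then
\begin{equation} \label{eq:jacobi}
\sum_{i \ge 0}\binom{m}{i}(a_{i-1}b)_{m+n-i}
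=\sum_{i \ge 0}\bigl(a_{m-1-i}b_{n+i}+b_{n-1-i}a_{m+i}\bigr).
\end{equation}

\subsection{The $\BZ_{3}$-orbifold construction.}
\label{subsec:Z3}

From now on, $\dim \Fh^{\sigma}$ is $6$ or $0$, so that $\rho$ is $1$ or $4/3$.
Write $V_{L}(\sigma^{j})_{\BZ}$ for the sum of the subspaces of integral weight.

\begin{thm}[{\cite[\S5]{M}}] \label{thm:M}
The $V_{L}^{\sigma}$-module
\begin{equation*}
\ti{V}_{L}^{\sigma}:=
V_{L}^{\sigma} \oplus V_{L}(\sigma)_{\BZ} \oplus V_{L}(\sigma^{2})_{\BZ}
\end{equation*}
is a $C_{2}$-cofinite, holomorphic VOA of central charge $24$, with vertex
operators extending the given action of $V_{L}^{\sigma}$.
\end{thm}

The weight zero space of $\ti{V}_{L}^{\sigma}$ is $\BC\mathbf{1}$, and its
weight one Lie algebra is
\begin{equation*}
\Fg=\Fg_{0} \oplus \Fg_{1} \oplus \Fg_{2}, \qquad
\Fg_{0}:=\Fl^{\sigma}, \quad \Fg_{j}:=V_{L}(\sigma^{j})_{1} \quad (j=1,\,2).
\end{equation*}
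If $\rho=1$, then $\Fg_{1}$ and $\Fg_{2}$ are the lowest weight spaces of the
twisted modules; if $\rho=4/3$, then they are zero. In both cases,
\begin{equation} \label{eq:kill}
[\Fh^{\sigma},\,\Fg_{1} \oplus \Fg_{2}]=\{0\}.
\end{equation}

\subsection{Weight one Lie algebras.}
\label{subsec:wt1}

The rule $a_{1}b=\pair{a}{b}\mathbf{1}$ defines an invariant form on $\Fg$, which
agrees with the form of $\Fl$ on $\Fg_{0}$. We always use these forms to regard
roots and weights as vectors. A simple ideal of $\Fg$ has level $k$ precisely when
its long roots have norm $2/k$. Put
\begin{equation*}
r:=\frac{\dim \Fg-24}{24}.
\end{equation*}
The next result holds for every $C_{2}$-cofinite, holomorphic VOA of CFT type and
central charge $24$.

\begin{prop}[{\cite[Theorem~3, Corollary~2.3, and (1.1)]{DM}}] \label{prop:DM}
Unless it is zero or abelian of dimension $24$, the Lie algebra $\Fg$ is semisimple.
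Its Killing form is $2r\pair{\cdot\,}{\cdot}$. Consequently, a simple ideal of
level $k$ has dual Coxeter number $kr$.
\end{prop}

Finally, let $\Ft$ be maximal among the abelian subalgebras of $\Fl^{\sigma}$ that
contain $\Fh^{\sigma}$ and consist of semisimple elements of $\Fl$.

\begin{lem}[{\cite[Lemma~8.1\,b)]{Kac}}] \label{lem:Kac}
The centralizer of $\Ft$ in $\Fl$ is a Cartan subalgebra of $\Fl$.
\end{lem}

The statement in \cite{Kac} is for simple Lie algebras. It applies here because
$\Ft$ splits according to the $\sigma$-orbits of simple ideals, and its part in
an orbit of length $3$ is a diagonally embedded Cartan subalgebra.

\section{Construction of the holomorphic VOAs.}

\subsection{Root lattices and their automorphisms of order $3$.}

We take the coordinates and the glue classes $[\ell]$ of $A_{n}$ and $D_{4}$ from
\cite[Chapter~4]{CS}. On each of $A_{2}$, $A_{5}$, $D_{4}$, let $\psi$ be the
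following element of the Weyl group:
\begin{align*}
A_{2}: \quad & (x_{0},x_{1},x_{2}) \mapsto (x_{2},x_{0},x_{1}), \\
A_{5}: \quad & (x_{0},\dots,x_{5}) \mapsto (x_{2},x_{0},x_{1},x_{5},x_{3},x_{4}), \\
D_{4}: \quad & (x_{1},x_{2},x_{3},x_{4}) \mapsto (x_{2},x_{3},x_{1},x_{4}).
\end{align*}
It fixes every glue class and no root, and its fixed space has dimension
$0$, $1$, $2$, respectively.

We need two more isometries of $D_{4}$. The first acts on column vectors by
\begin{equation*}
\vp:=\frac{1}{2}
\begin{pmatrix}
-1 & -1 & -1 & -1 \\
 1 & -1 & -1 &  1 \\
 1 &  1 & -1 & -1 \\
 1 & -1 &  1 & -1
\end{pmatrix};
\end{equation*}
it satisfies $\vp^{2}+\vp+1=0$, so it fixes no nonzero vector. The second is the
diagram automorphism $\delta$ that fixes $(0,1,-1,0)$ and permutes the other simple
roots cyclically, with $(1,-1,0,0) \mapsto (0,0,1,-1) \mapsto (0,0,1,1)$. Its fixed
space is a plane containing six roots. Identify $D_{4}^{\ast}/D_{4}$ with
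$\BF_{4}$ so that $[1]$, $[2]$, $[3]$ become $1$, $\zeta$, $\zeta^{2}$. Both
$\vp$ and $\delta$ act on it as multiplication by $\zeta$; in particular, they lie
outside the Weyl group.

\subsection{Niemeier lattices and their automorphisms
$\sigma_{1},\,\dots,\,\sigma_{5}$.}
\label{subsec:Nie}

The following isometries are those of \cite{SS}. In each case we check that the
glue code (see \cite[Chapters~16 and 18]{CS}) is preserved.

The glue code of $\Ni(A_{2}^{12})$ is the ternary Golay code, with coordinates
indexed by $\{\infty\} \cup \BF_{11}$. It is invariant under $i \mapsto i+1$ and
$(2\,10)(3\,4)(5\,9)(6\,7)$ by \cite[Chapter~10, Theorems~2 and 3]{CS}, and hence
under their product $(0\,1\,2)(3\,5\,10)(6\,8\,9)$. Let $\sigma_{1}$ permute the
components by this product, and act by $\psi$ on the components $\infty$, $4$, $7$.

The glue code of $\Ni(D_{4}^{6})$ is the $\BF_{4}$-linear code with basis
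$u=[111111]$, $v=[002332]$, $w=[020233]$. Let $\sigma_{2}$, $\sigma_{3}$,
$\sigma_{4}$ send $(\gamma_{1},\,\dots,\,\gamma_{6})$ to
\begin{align*}
\sigma_{2}: \quad &
(\vp\gamma_{1},\,\vp\gamma_{2},\,\vp\gamma_{3},\,
 \vp\gamma_{4},\,\vp\gamma_{5},\,\vp\gamma_{6}), \\
\sigma_{3}: \quad &
(\vp\gamma_{1},\,\vp\gamma_{2},\,\vp\gamma_{3},\,
 \delta\gamma_{4},\,\delta\gamma_{5},\,\delta\gamma_{6}), \\
\sigma_{4}: \quad &
(\psi\gamma_{1},\,\vp\gamma_{2},\,\vp^{-1}\gamma_{3},\,
 \gamma_{6},\,\vp^{-1}\gamma_{4},\,\vp\gamma_{5}).
\end{align*}
The first two act on the code as the scalar $\zeta$. The third is
$\BF_{4}$-linear, and sends $u$, $v$, $w$ to $u+v+\zeta w$, $\zeta^{2}v$, $\zeta w$.

The glue code of $\Ni(A_{5}^{4}D_{4})$ is generated by $[33001]$, $[30302]$,
$[30033]$, $[20240]$, $[22400]$, $[24020]$. These six words are permuted by
\begin{equation*}
\sigma_{5}:(\gamma_{1},\,\dots,\,\gamma_{5}) \mapsto
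(\psi\gamma_{1},\,\gamma_{4},\,\gamma_{2},\,\gamma_{3},\,\vp\gamma_{5}).
\end{equation*}

All five isometries have order $3$, and the definitions give the following data:
\begin{equation} \label{eq:data}
\begin{array}{c||c|c|c|c|c}
 & \sigma_{1} & \sigma_{2} & \sigma_{3} & \sigma_{4} & \sigma_{5} \\ \hline\hline
\dim \Fh^{\sigma} & 6 & 0 & 6 & 6 & 6 \\
h & 3 & 6 & 6 & 6 & 6 \\
|\Delta^{\sigma}| & 0 & 0 & 18 & 0 & 0
\end{array}
\end{equation}
Hence Theorem~\ref{thm:M} yields five holomorphic VOAs. The next theorem
collects the five main theorems of \cite{SS}.

\begin{thm} \label{thm:main}
The Lie algebra $\Fg=(\ti{V}_{L}^{\sigma})_{1}$ has type $A_{2,3}^{6}$ for
$\sigma=\sigma_{1},\,\sigma_{2}$, type $E_{6,3}G_{2,1}^{3}$ for
$\sigma=\sigma_{3}$, and type $A_{5,3}D_{4,3}A_{1,1}^{3}$ for
$\sigma=\sigma_{4},\,\sigma_{5}$. These are entries {\rm 6}, {\rm 32}, and {\rm 17}
of \cite[Table~1]{Sch}, respectively.
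\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{subsec:prf}

The familiar computation behind \eqref{eq:rho} works for any $\sigma$-stable
Cartan subalgebra.

\begin{lem} \label{lem:wt}
Let $\Fc$ be a $\sigma$-stable Cartan subalgebra of $\Fl$, and let $j=1$ or $2$.
If a nonzero vector $w \in V_{L}(\sigma^{j})_{\rho}$ and $\beta \in \Fc^{\sigma}$
satisfy $x_{0}w=\pair{\beta}{x}w$ for all $x \in \Fc^{\sigma}$, then
\begin{equation*}
\rho=\frac{24-\dim \Fc^{\sigma}}{18}+\frac{\pair{\beta}{\beta}}{2}.
\end{equation*}
\end{lem}

\begin{proof}
The automorphisms $\exp(x_{0})$, $x \in \Fl$, of $V_{L}$ fix $\omega$ and preserve
the form, and the group they generate is transitive on the Cartan subalgebras of
$\Fl$. So \eqref{eq:omega} also holds for dual bases of $\Fc$, which we choose to
consist of eigenvectors of $\sigma$.

Let $(a,\,b)$ be one of the pairs $(a^{i},\,b^{i})$. The modes of $a$ and $b$ are
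indexed by $\ve+\BZ$ and $-\ve+\BZ$ for some $\ve \in \{0,\,1/3,\,2/3\}$, and
$\ve=0$ exactly when $a,\,b \in \Fc^{\sigma}$. Apply \eqref{eq:jacobi} with $m=\ve$
and $n=1-\ve$ to $w$. Since $a_{0}b=0$, $a_{1}b=\mathbf{1}$, and the positive modes
of $a$ and $b$ annihilate $w$, we get
\begin{equation*}
(a_{-1}b)_{1}w=
\begin{cases}
b_{0}a_{0}w=\pair{\beta}{a}\pair{\beta}{b}w & \text{if $\ve=0$}, \\[1.5mm]
-\binom{\ve}{2}w=\frac{1}{9}w & \text{if $\ve \ne 0$}.
\end{cases}
\end{equation*}
Half the sum over the $24$ pairs is $L(0)w=\rho w$, which proves the formula.
\end{proof}

Now let $\sigma$ be one of $\sigma_{1},\,\dots,\,\sigma_{5}$, and let
$\Ft \supset \Fh^{\sigma}$ be as in \S\ref{subsec:wt1}.

\begin{prop} \label{prop:roots}
The Lie algebra $\Fg$ is semisimple of rank $12$, with Cartan subalgebra $\Ft$,
and each of its roots has norm $2$ or $2/3$.
\end{prop}

\begin{proof}
Let $\Fc$ be the centralizer of $\Ft$ in $\Fl$. It is a $\sigma$-stable Cartan
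subalgebra by Lemma~\ref{lem:Kac}, and $\Fc^{\sigma}=\Ft$ by maximality. Let
$\Phi \subset \Fc$ be the corresponding root system of $\Fl$. Its elements have
norm $2$, and none is orthogonal to $\Ft$, by the definition of $\Fc$.

First we find $\dim \Ft$. A generic $\sigma$-fixed vector in the real span of
$\Phi$ determines a $\sigma$-stable base of $\Phi$, and $\dim \Ft$ is the number of
$\sigma$-orbits in this base. Three components of rank $n$ permuted by $\sigma$
contribute $n$ orbits. A stable component of rank $n$ contributes $n$ if $\sigma$
is inner on the corresponding ideal, as it is for $\psi$. For $\vp^{\pm 1}$ and
$\delta$, it is an outer automorphism of $D_{4}$ of order $3$, and the contribution
is $2$. The totals are
\begin{equation*}
\underbrace{2+2+2+2+2+2}_{\sigma_{1},\ \sigma_{2},\ \sigma_{3}}
=\underbrace{4+2+2+4}_{\sigma_{4}}
=\underbrace{5+5+2}_{\sigma_{5}}=12.
\end{equation*}

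Next, let $\beta$ be a weight of $\Ft$ on
$\Fg/\Ft=(\Fg_{0}/\Ft) \oplus \Fg_{1} \oplus \Fg_{2}$. If it occurs in $\Fg_{1}$ or
$\Fg_{2}$, then $\rho=1$, and Lemma~\ref{lem:wt} gives $\pair{\beta}{\beta}=2/3$.
If it occurs in $\Fg_{0}/\Ft \subset \Fl/\Fc$, then
$\beta=(\alpha+\sigma\alpha+\sigma^{2}\alpha)/3 \ne 0$ for some $\alpha \in \Phi$,
and
\begin{equation*}
0<\pair{\beta}{\beta}=\frac{2+2\pair{\alpha}{\sigma\alpha}}{3}.
\end{equation*}
Thus $\pair{\alpha}{\sigma\alpha}$ is $0$, $1$, or $2$. It is not $1$, for then
$\alpha-\sigma\alpha$ would be an element of $\Phi$ orthogonal to $\Ft$. So
$\beta$ has norm $2/3$ or $2$.

In particular, $0$ is not a weight on $\Fg/\Ft$. The abelian subalgebra $\Ft$ is
therefore its own normalizer, and so is a Cartan subalgebra of $\Fg$. Having rank
$12$, $\Fg$ is semisimple by Proposition~\ref{prop:DM}.
\end{proof}

\begin{lem} \label{lem:r}
For $\sigma=\sigma_{1},\,\dots,\,\sigma_{5}$, we have $r=1,\,1,\,4,\,2,\,2$,
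respectively.
\end{lem}

\begin{proof}
For $\sigma_{2}$, we have $\Fg=\Fl^{\sigma}$, which has dimension
$|\Delta|/3=48$; hence $r=1$. In the other cases, let $x \in \Fh^{\sigma}$.
By Proposition~\ref{prop:DM}, \eqref{eq:kill}, and the description of
$\Fl^{\sigma}$ by orbits in \S\ref{subsec:lattice},
\begin{equation*}
2r\pair{x}{x}=\tr_{\Fg_{0}}(\ad x)^{2}
=\frac{1}{3}\sum_{\alpha \in \Delta}\pair{\alpha}{x}^{2}
+\frac{2}{3}\sum_{\alpha \in \Delta^{\sigma}}\pair{\alpha}{x}^{2}.
\end{equation*}
Sum over an orthonormal basis of the $6$-dimensional space $\Fh^{\sigma}$.
By \eqref{eq:cox}, the result is $12r=4h+\frac{4}{3}|\Delta^{\sigma}|$, that is,
\begin{equation} \label{eq:r}
r=\frac{h}{3}+\frac{|\Delta^{\sigma}|}{9}.
\end{equation}
The values now follow from \eqref{eq:data}.
\end{proof}

By Proposition~\ref{prop:roots}, a simple ideal of $\Fg$ is either simply laced of
level $k=1$ or $3$, or of type $G_{2}$ and level $k=1$. Its dual Coxeter number is
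$kr$. As the dual Coxeter numbers of $A_{n}$, $D_{n}$, $E_{6}$, $E_{7}$, $E_{8}$,
$G_{2}$ are $n+1$, $2n-2$, $12$, $18$, $30$, $4$, only the following can occur:
\begin{equation*}
\begin{array}{c|c|c|l}
\sigma & r & \dim \Fg & \text{possible simple ideals} \\ \hline\hline
\sigma_{1},\ \sigma_{2} & 1 & 48 & A_{2,3} \\
\sigma_{4},\ \sigma_{5} & 2 & 72 & A_{1,1},\ A_{5,3},\ D_{4,3} \\
\sigma_{3} & 4 & 120 & A_{3,1},\ G_{2,1},\ A_{11,3},\ D_{7,3},\ E_{6,3}
\end{array}
\end{equation*}

If $r=1$, then $\Fg$ has type $A_{2,3}^{6}$.

If $r=2$, then $\Fg$ has type $A_{1,1}^{a}A_{5,3}^{b}D_{4,3}^{c}$, where
$a+5b+4c=12$ and $3a+35b+28c=72$. Eliminating $a$ gives $5b+4c=9$. Hence $b=c=1$
and $a=3$.

If $r=4$, write $\Fl=\Fl' \oplus \Fl''$, where $\Fl''$ is the sum of the last three
simple ideals and $\Fl'$ is the complementary ideal. Both are $\sigma$-stable,
and $\Ft=\Ft' \oplus \Ft''$ accordingly. The orbit count above gives
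$\dim \Ft'=\dim \Ft''=6$. Since $\Fh^{\sigma} \subset \Ft''$, we have
$\Ft''=\Fh^{\sigma}$. A root occurring in
$\Fg_{0}=(\Fl')^{\sigma} \oplus (\Fl'')^{\sigma}$ lies in $\Ft'$ or in $\Ft''$, and
all other roots lie in $\Ft'$ by \eqref{eq:kill}. As $\Ft'$ and $\Ft''$ are
orthogonal, $\Fg$ is the direct sum of two ideals of rank $6$. Each of them has
type $A_{3,1}^{2}$, $G_{2,1}^{3}$, or $E_{6,3}$, and so has dimension $30$, $42$,
or $78$. The only way to obtain $120$ is $42+78$. Thus $\Fg$ has type
$E_{6,3}G_{2,1}^{3}$, and Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Appendix.}

The same argument covers Miyamoto's example \cite[\S5.2]{M}, which is also treated
in the appendix of \cite{SS}.

\subsection{The automorphism $\sigma_{6}$ of $\Ni(E_{6}^{4})$.}

Let $\psi$ be the product of Coxeter elements of three mutually orthogonal
subsystems of type $A_{2}$ in $E_{6}$. It lies in the Weyl group, has order $3$,
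and fixes no nonzero vector. The generators $[1012]$, $[1120]$, $[1201]$ of the
glue code of $L=\Ni(E_{6}^{4})$ are permuted by
\begin{equation*}
\sigma_{6}:(\gamma_{1},\,\gamma_{2},\,\gamma_{3},\,\gamma_{4}) \mapsto
(\psi\gamma_{1},\,\gamma_{4},\,\gamma_{2},\,\gamma_{3}),
\end{equation*}
so $\sigma_{6}$ is an isometry of $L$ of order $3$, with $\dim \Fh^{\sigma_{6}}=6$.

\begin{thm} \label{thm:E6}
The Lie algebra $(\ti{V}_{L}^{\sigma_{6}})_{1}$ has type $E_{6,3}G_{2,1}^{3}$.
\end{thm}

\begin{proof}
The orbit count gives $\dim \Ft=6+6$, so Proposition~\ref{prop:roots} holds with
the same proof. Since $h=12$ and no root is fixed, \eqref{eq:r} gives $r=4$.
Finally, $\Fh^{\sigma_{6}}$ lies in the sum of the last three simple ideals of
$\Fl$, so the last paragraph of \S\ref{subsec:prf} applies without change.
\end{proof}

\end{document}
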